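\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{axiom}{Axiom}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Xc}{\mathfrak{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\title[Rigidity and Deformation of Haag--Kastler Nets]{Rigidity and Deformation\\ of Haag--Kastler Nets}
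\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hawkins proposed to construct interacting quantum field theories by deforming the maps in a net of local algebras, and left open how this works for von~Neumann algebras. There, his cocycles are automatically bounded, and the corresponding finite deformations are the norm-continuous ones. These are analyzed here for strongly additive nets and for deformations that respect disjoint unions.

Every such deformation has an interaction picture and is determined by a local S-matrix. In 3 or more spacetime dimensions, this is the time-ordered exponential of a bounded local action. In 4 or more dimensions the action must vanish, so every such deformation is trivial, and the corresponding Hochschild cocycles are exact. No fields, Lagrangian, or perturbation expansion are assumed.

In 2 dimensions rigidity fails. The sine-Gordon model with $\beta^2<4\pi$ is a nontrivial deformation of the free boson, and its perturbation series converges in operator norm at every coupling.
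\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Free quantum fields are well understood, while no interacting model with a vacuum has been constructed in 4 dimensions. It is natural to try to reach the second kind of theory by deforming the first.

Hawkins \cite{haw} gave this idea a cohomological form. He treated a quantum field theory as a diagram of algebras and organized its infinitesimal deformations in the Hochschild bicomplex of Gerstenhaber and Schack. Since the local von~Neumann algebras of different theories are typically isomorphic, he argued that an interaction should deform the \emph{maps} of the diagram, and he showed that perturbation theory has exactly this form. His constructions are algebraic. Among his closing problems is that of adapting them to operator algebras.

This paper addresses that problem through two questions. Must a deformation of a net of von~Neumann algebras come from a local interaction? Do nontrivial deformations exist at all? The answers depend upon the dimension of spacetime.

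\subsection{Algebraic quantum field theory}
Spacetime is Minkowski space of dimension $n=s+1\geq2$. A \emph{region} is a nonempty, bounded, causally convex, open set. It need not be connected. Let $\Xc$ be the category of regions in which a morphism $O\to O'$ is a translation carrying $O$ into $O'$. An inclusion $O\subset O'$ is a \emph{component inclusion} if $O$ is a union of connected components of $O'$.

\begin{definition}
A \emph{slice} is an acausal set $\Sigma$ that is a finite union of compact, convex, $s$-dimensional polytopes. It is a graph over a polyhedron in $\R^s$, and $\Sigma^\circ$ denotes the part over the interior. The \emph{diamond} $D(\Sigma)$ is the domain of dependence of $\Sigma^\circ$. A \emph{partition} of $\Sigma$ is a finite cover by subslices with disjoint interiors.
\end{definition}
A diamond is a region \cite[Ch.~14]{one}, and $\diam D(\Sigma)\leq C\diam\Sigma$. The diamonds of the members of a partition are mutually spacelike. The partitions of $\Sigma$ are directed by refinement, and each subslice belongs to one of them.

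A \emph{net} assigns to each region a von~Neumann algebra $\A(O)$ on a fixed Hilbert space, subject to the following axioms. Write $\A(\Sigma):=\A(D(\Sigma))$.

\begin{axiom}[Locality]
If $O\subset O'$ then $\A(O)\subset\A(O')$, with equality if $O$ contains a Cauchy surface of $O'$. The algebras of spacelike separated regions commute. If a region $O$ is a union of regions $O_i$, then the $\A(O_i)$ generate $\A(O)$.
\end{axiom}
\begin{axiom}[Vacuum]
There is a continuous unitary representation $U$ of the translations, with spectrum in the closed forward cone, such that $\alpha_x:=\Ad U(x)$ maps $\A(O)$ onto $\A(O+x)$. The invariant vectors are the multiples of a unit vector $\Omega$, which is separating for every $\A(O)$.
\end{axiom}
\begin{axiom}[Strong Additivity]
\label{strong}
Each $\A(\Sigma)$ is a factor. It is generated by the algebras of the members of any partition of $\Sigma$.
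\end{axiom}
A net is in particular a functor on $\Xc$. Lorentz covariance, Haag duality, and the split property are not assumed.

\begin{example}
The massive free scalar field gives a net in every dimension. Only Axiom~\ref{strong} needs comment; compare \cite{ara}. A slice extends to the graph of a function on $\R^s$ with Lipschitz constant less than $1$. Evolution of Cauchy data to this graph is a symplectic isomorphism of $H^1\oplus L^2$ (see \cite{hor}). By duality and interpolation, it is also an isomorphism of the one-particle space $H^{1/2}\oplus H^{-1/2}$. The algebra $\A(\Sigma)$ is generated by the data supported in $\Sigma^\circ$. Test functions that vanish near finitely many given hyperplanes are dense in $H^{\pm1/2}$, which proves the statement about partitions. This also shows that $\A(\Sigma)$ and the algebra of the rest of the graph are jointly irreducible, so $\A(\Sigma)$ is a factor.
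\end{example}

\subsection{Cocycles and deformations}
In \cite{haw}, an infinitesimal deformation of the maps of $\A$ is a Hochschild cocycle $\Xi\in C^{1,1}(\A,\A)$. This gives a linear map $\Xi[\phi]:\A(O)\to\A(O')$ for each $\phi:O\to O'$, such that
\begin{align*}
\Xi[\phi](ab)&=\Xi[\phi](a)\,\A[\phi](b)+\A[\phi](a)\,\Xi[\phi](b)\ ,\\
\Xi[\psi\circ\phi]&=\Xi[\psi]\circ\A[\phi]+\A[\psi]\circ\Xi[\phi]\ .
\end{align*}
It is \emph{exact} if $\Xi[\phi]=\A[\phi]\circ\Lambda_O-\Lambda_{O'}\circ\A[\phi]$ for derivations $\Lambda_O$ of the $\A(O)$. Call it \emph{monoidal} if it vanishes on component inclusions.

A derivation of a von~Neumann algebra into a larger one is automatically bounded and normal \cite{rin}. Likewise, a family of homomorphisms that is weakly differentiable on every element is norm-continuous, by uniform boundedness. The Hochschild complex of a net therefore selects the norm topology, and the finite analogue of a monoidal cocycle is as follows.

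\begin{definition}
\label{Deformation}
A \emph{deformation} of $\A$ is a family of functors $\A_\lambda$, $\lambda\in[0,1]$, from $\Xc$ to von~Neumann algebras and injective, normal, unital $*$-homomorphisms, such that $\A_0=\A$, $\A_\lambda(O)=\A(O)$, and:
\begin{itemize}
\item
(Continuity) For each $\phi$, the map $\lambda\mapsto\A_\lambda[\phi]$ is norm-continuous.
\item
(Monoidality) $\A_\lambda[\phi]=\A[\phi]$ if $\phi$ is a component inclusion.
\item
(Additivity) If $O=\bigcup O_i$, then the images of the $\A_\lambda[O_i\subset O]$ generate $\A(O)$.
\end{itemize}
It is \emph{trivial} if every $\A_\lambda$ is naturally isomorphic to $\A$.
\end{definition}
No uniformity in $\phi$ is required, and the translations may be deformed along with the inclusions. Monoidality says that the deformed algebra of a disconnected region is identified with the undeformed one component by component. It implies Einstein causality for $\A_\lambda$.

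A \emph{box} is a parallelepiped with spacelike faces in fixed directions; see Section~\ref{Boxes}.

\begin{thm}
\label{Main}
Let $\A$ be a net in dimension $n$.
\begin{enumerate}
\item
Any deformation of $\A$ has local unitary S-matrices $S_\lambda(Q)$, indexed by boxes. Up to phases, these are translation covariant and satisfy causal factorization. They determine $\A_\lambda$ up to natural isomorphism.
\item
If $n\geq3$, then $S_\lambda$ is the time-ordered exponential of an additive, covariant, local action $V_\lambda$ with $\norm{V_\lambda(Q)}\leq C(\diam Q)^{n-1}$ for $\diam Q\leq1$.
\item
If $n\geq4$, then every deformation of $\A$ is trivial, and every monoidal cocycle in $C^{1,1}(\A,\A)$ is exact.
\end{enumerate}
For $n=2$ there are nontrivial deformations. For $0<\beta^2<4\pi$, the sine-Gordon interaction gives a Poincar\'e covariant one, whose maps are entire functions of $\lambda$ in norm.
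\end{thm}

\subsection{Earlier work}
The perturbation theory of a single von~Neumann algebra began with Kadison and Kastler \cite{kk}. Injective algebras are rigid \cite{chr,joh,rt}, and recent preprints \cite{oai1,oai2} announce stability and the vanishing of bounded Hochschild cohomology for all von~Neumann algebras. Such results do not control the relative position of infinitely many algebras, as the last part of Theorem~\ref{Main} shows.

The classical obstructions to an interaction picture are Haag's theorem \cite{sw}, its algebraic version due to Weiner \cite{wei}, and the theorems of Powers \cite{pow} and Baumann \cite{bau} on canonical fields. They start from a global unitary equivalence at a fixed time, or from canonical commutation relations. Here a local interaction picture is derived, and the deformed theories are not assumed to have vacuum states.

The passage from local S-matrices to nets is well known \cite{bf,buf}. Parts (1) and (2) go in the opposite direction. Bahns, Fredenhagen, and Rejzner \cite{br,bfr} proved convergence of the sine-Gordon S-matrix on a dense domain, for smooth cutoffs and $\beta^2<4\pi$, and constructed its local algebras. Rehren \cite{reh} showed that the relevant vertex operators are bounded. What is added here is convergence in norm with sharp cutoffs, and the conclusion that the model is a nontrivial norm-continuous deformation.

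\subsection{Notation and terminology}
The vacuum state is $\omega$. The causal past of $R$ is $J^-(R)$. Write $\Ad u\,(a)=uau^{-1}$ and $\ad h\,(a)=[h,a]$. Automorphisms are $*$-automorphisms, and the norm of a map between algebras is its operator norm. The constant $C$ may change from line to line.

\subsection{Outline}
Section~\ref{Automorphisms} concerns automorphisms close to the identity. In Section~\ref{Smatrix}, these are used to construct the interaction picture, the S-matrix, and the action of a deformation. Section~\ref{Rigidity} proves rigidity for $n\geq4$. Section~\ref{Interaction} constructs deformations from bounded interactions and applies this to the sine-Gordon model.

\section{Automorphisms}
\label{Automorphisms}
\subsection{Commuting factors}
I will use the theorem of Kadison and Ringrose \cite{kr} that an automorphism $\gamma$ of a von~Neumann algebra with $\delta:=\norm{\gamma-\id}<2$ equals $\Ad e^{ih}$ for a self-adjoint element with $\norm h\leq\arcsin(\delta/2)$.

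\begin{lem}
\label{Paths}
A norm-continuous path of injective $*$-endomorphisms of a von~Neumann algebra, starting at $\id$, consists of inner automorphisms.
\end{lem}
\begin{proof}
Divide the path into steps of size less than $1$. A linear map at distance less than $1$ from a surjective isometry is surjective. Each step is then inner by the theorem just quoted.
\end{proof}

The next lemma says that the sizes of independent perturbations add.
\begin{lem}
\label{Sum}
Let $\N_1,\dots,\N_k$ be commuting factors generating $\N$. Let $\gamma$ be an automorphism of $\N$ that maps each $\N_j$ onto itself, with $\delta:=\norm{\gamma-\id}\leq1$. Then
\[
\gamma=\Ad e^{i(h_1+\dots+h_k)}\ ,\qquad h_j=h_j^*\in\N_j\ ,\qquad \textstyle\sum_j\norm{h_j}\leq\delta\ .
\]
\end{lem}
\begin{proof}
On $\N_j$, we have $\gamma=\Ad e^{ih_j}$ with $\norm{h_j}\leq\pi/6$. After adding a scalar, both of $\pm\norm{h_j}$ are in the spectrum of $h_j$. Since $\N_j$ is a factor, it contains a nonzero partial isometry $v_j$ whose initial and final projections lie under the spectral projections of $h_j$ for arbitrarily small neighborhoods of $-\norm{h_j}$ and $\norm{h_j}$. Then $\gamma(v_j)$ is arbitrarily close to $e^{2i\norm{h_j}}v_j$.

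A nonzero element of a factor has nonzero product with any nonzero element of the commutant. So $v_1\cdots v_m$ is a nonzero partial isometry. Applying $\gamma$ to it shows that $\sigma_m:=\sum_{j\leq m}\norm{h_j}$ satisfies $\lvert e^{2i\sigma_m}-1\rvert\leq\delta$. If $\sigma_{m-1}\leq\pi/6$, then $\sigma_m\leq\pi/3$, and this inequality gives $\sigma_m\leq\arcsin(\delta/2)\leq\pi/6$. By induction, $\sigma_k\leq\arcsin(\delta/2)\leq\delta$.
\end{proof}

Note also that if $h,h'$ are self-adjoint elements of a factor, of norm at most $1$, and $\Ad e^{ih}=\Ad e^{ih'}$, then $h-h'$ is a scalar. Indeed, $e^{ih}=e^{i(h'+c)}$ with $\lvert c\rvert\leq2$, and both exponents have norm less than $\pi$.

\subsection{A slice}
\begin{lem}
\label{Discrete}
If an automorphism $\gamma$ of $\A(\Sigma)$ maps $\A(\Sigma')$ onto itself for every subslice $\Sigma'$, and $\norm{\gamma-\id}\leq1$, then $\gamma=\id$.
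\end{lem}
\begin{proof}
First recall why $\bigcap_{O\ni x}\A(O)$ consists of scalars \cite{wig}. A self-adjoint element $a$ commutes with its spacelike translates, and hence with its null translates. For $e$ null, $\langle a\Omega,U(te)a\Omega\rangle$ is therefore even in $t$. Its spectrum lies in a half-line, so it is constant. Thus $a\Omega$ is invariant, and $a$ is a scalar.

Fix a vector $\psi\perp\Omega$ and let $\varphi(a):=\langle\psi,a\Omega\rangle$. The norm of $\varphi$ on $\A(\Sigma')$ tends to $0$ as $\diam\Sigma'\to0$, uniformly for $\Sigma'\subset\Sigma$. Otherwise, there would be contractions on which $\lvert\varphi\rvert$ stays away from $0$, localized in diamonds shrinking to a point. Any weak cluster point would be a scalar, but $\varphi(1)=0$.

Write $\gamma=\Ad e^{ih}$ with $\norm h\leq1$. For any partition $\{\Sigma_j\}$, Lemma~\ref{Sum} shows that $h$ differs by a scalar from $\sum h_j$, where $h_j\in\A(\Sigma_j)$ and $\sum\norm{h_j}\leq1$. Hence
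\[
\lvert\varphi(h)\rvert\leq\max_j\norm{\varphi|_{\A(\Sigma_j)}}\ ,
\]
which is arbitrarily small. So $h\Omega$ is a multiple of $\Omega$, and $h$ is a scalar.
\end{proof}

The following is proved by Newton iteration, as are the rigidity theorems in \cite{joh,rt}.
\begin{lem}
\label{Newton}
There is a universal constant $0<\varepsilon\leq\frac18$ with the following property. Suppose that each partition $\Pc$ of $\Sigma$ has an automorphism $\gamma_\Pc$ of $\A(\Sigma)$ with $\norm{\gamma_\Pc-\id}\leq\varepsilon$, and that
\begin{equation}
\label{compatible}
\gamma_{\Pc'}(\A(\Sigma'))=\gamma_\Pc(\A(\Sigma'))\quad\text{if $\Sigma'\in\Pc$ and $\Pc'$ refines $\Pc$.}
\end{equation}
Then there is an automorphism $\gamma$ with $\norm{\gamma-\id}\leq\frac18$ such that $\gamma(\A(\Sigma'))=\gamma_\Pc(\A(\Sigma'))$ for all $\Pc$ and $\Sigma'\in\Pc$.
\end{lem}
\begin{proof}
Write $\gamma_\Pc=\Ad e^{ik_\Pc}$ with $\norm{k_\Pc}\leq\varepsilon$. If $\Pc'$ refines $\Pc=\{\Sigma_j\}$, then Lemma~\ref{Sum} gives $\gamma_\Pc^{-1}\gamma_{\Pc'}=\Ad\exp(i\sum h_j)$, where $h_j\in\A(\Sigma_j)$ and $\sum\norm{h_j}\leq2\varepsilon$. Expanding the exponentials,
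\[
\norm{\ad(k_{\Pc'}-k_\Pc-\textstyle\sum h_j)}\leq C\varepsilon^2
\]
with $C$ universal. Take weak limits in $\Pc'$ along one cofinal ultrafilter on the partitions. This gives $k$, independent of $\Pc$, and $\bar h_j\in\A(\Sigma_j)$, which satisfy the same bounds. Put $\beta_1:=\Ad e^{ik}$ and
\[
\gamma^{(1)}_\Pc:=\beta_1^{-1}\circ\gamma_\Pc\circ\Ad\exp(i\textstyle\sum\bar h_j)\ .
\]
Then $\norm{\beta_1-\id}\leq2\varepsilon$ and $\norm{\gamma^{(1)}_\Pc-\id}\leq C\varepsilon^2$. The last factor preserves the algebra of any union of members of $\Pc$, so the new family again satisfies \eqref{compatible}.

Now iterate. If $\varepsilon$ is small enough, then $\gamma^{(m)}_\Pc\to\id$, and $\beta_1\cdots\beta_m$ converges in norm to some $\gamma$ within $\frac18$ of $\id$. For $\Sigma'\in\Pc$, every $\beta_1\cdots\beta_m\gamma^{(m)}_\Pc$ maps $\A(\Sigma')$ onto $\gamma_\Pc(\A(\Sigma'))$. Their limit $\gamma$ does too.
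\end{proof}

\section{The S-Matrix of a Deformation}
\label{Smatrix}
Fix a deformation. Write $\alpha^\lambda_x$ for the image under $\A_\lambda$ of a translation $O\to O+x$. For a subslice $\Sigma'\subset\Sigma$ and a partition $\Pc=\{\Sigma_j\}$ of $\Sigma$, write
\[
\iota^\lambda_{\Sigma'\Sigma}:=\A_\lambda[D(\Sigma')\subset D(\Sigma)]\ ,\qquad
\iota^\lambda_\Pc:=\A_\lambda[\textstyle\bigcup_j D(\Sigma_j)\subset D(\Sigma)]\ .
\]
By Axiom~\ref{strong} and Lemma~\ref{Paths}, $\iota^\lambda_\Pc$ is an inner automorphism of $\A(\Sigma)$. If $\Sigma'$ is a union of members of $\Pc$, then monoidality and functoriality give
\begin{equation}
\label{restriction}
\iota^\lambda_\Pc|_{\A(\Sigma')}=\iota^\lambda_{\Sigma'\Sigma}\circ\iota^\lambda_{\Pc|\Sigma'}\ ,
\end{equation}
where $\Pc|\Sigma'$ is the induced partition. In particular, $\iota^\lambda_\Pc$ and $\iota^\lambda_{\Sigma'\Sigma}$ have the same image on $\A(\Sigma')$.

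\subsection{The interaction picture}
Continuity for each morphism implies some uniformity.
\begin{lem}
\label{Uniform}
For any $\varepsilon>0$, there exist $0=\lambda_0<\dots<\lambda_m=1$ and double cones $M_1,\dots,M_m$ such that
\[
\norm{\A_\lambda[O\subset O']-\A_{\lambda_{j-1}}[O\subset O']}\leq\varepsilon
\]
for all $\lambda\in[\lambda_{j-1},\lambda_j]$ and $O\subset O'\subset M_j$.
\end{lem}
\begin{proof}
Take an infinite sequence of mutually spacelike double cones $B_k$ in a bounded set. Fix $\tau\in[0,1]$. I claim that, for some $k$, the maps $\A_\lambda[O\subset O']$ and $\A_\tau[O\subset O']$ are within $\varepsilon/2$ whenever $\lvert\lambda-\tau\rvert<1/k$ and $O'\subset B_k$.

If not, choose a counterexample $\tau_k$, $O_k\subset O_k'$ for each $k$. Let $\phi$ be the inclusion $\bigcup O_k\subset\bigcup O'_k$. By monoidality, $\A_\lambda[\phi]$ restricts to $\A_\lambda[O_k\subset O_k']$. So $\norm{\A_{\tau_k}[\phi]-\A_\tau[\phi]}>\varepsilon/2$ for all $k$, contradicting continuity. The lemma follows from the claim by compactness of $[0,1]$.
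\end{proof}

\begin{thm}
\label{Picture}
There are inner automorphisms $\theta^\lambda_\Sigma$ of $\A(\Sigma)$, for all slices and all $\lambda$, such that $\theta^0_\Sigma=\id$ and
\begin{align}
\theta^\lambda_\Sigma|_{\A(\Sigma')}&=\iota^\lambda_{\Sigma'\Sigma}\circ\theta^\lambda_{\Sigma'}\qquad\text{for $\Sigma'\subset\Sigma$}\ ,\label{natural1}\\
\theta^\lambda_{\Sigma+x}\circ\alpha_x&=\alpha^\lambda_x\circ\theta^\lambda_\Sigma\ .\label{natural2}
\end{align}
With $\varepsilon$ from Lemma~\ref{Newton} and $\lambda_j$, $M_j$ from Lemma~\ref{Uniform}, they satisfy
\begin{equation}
\label{slow}
\norm{\theta^\lambda_\Sigma-\theta^{\lambda_{j-1}}_\Sigma}\leq\tfrac18\qquad\text{for $\lambda\in[\lambda_{j-1},\lambda_j]$ and $D(\Sigma)\subset M_j$.}
\end{equation}
\end{thm}
\begin{proof}
Call an automorphism of $\A(\Sigma)$ a \emph{$\lambda$-frame} if it maps $\A(\Sigma')$ onto $\iota^\lambda_{\Sigma'\Sigma}(\A(\Sigma'))$ for every subslice. By Lemma~\ref{Discrete}, two $\lambda$-frames at distance at most $1$ are equal. Suppose that the construction has been made up to $\tau:=\lambda_{j-1}$, and let $\lambda\in[\tau,\lambda_j]$.

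First let $D(\Sigma)\subset M_j$. The automorphisms
\[
\gamma_\Pc:=(\theta^\tau_\Sigma)^{-1}\circ\iota^\lambda_\Pc\circ(\iota^\tau_\Pc)^{-1}\circ\theta^\tau_\Sigma
\]
are within $\varepsilon$ of $\id$. If $\Sigma'$ is a union of members of $\Pc$, then by \eqref{restriction} the image $\gamma_\Pc(\A(\Sigma'))$ is $(\theta^\tau_\Sigma)^{-1}\iota^\lambda_{\Sigma'\Sigma}(\A(\Sigma'))$, which does not depend upon $\Pc$. Lemma~\ref{Newton} gives $\gamma$ such that $\theta^\lambda_\Sigma:=\theta^\tau_\Sigma\circ\gamma$ is an inner $\lambda$-frame satisfying \eqref{slow}.

For $\Sigma'\subset\Sigma$, the map $(\iota^\lambda_{\Sigma'\Sigma})^{-1}\circ\theta^\lambda_\Sigma|_{\A(\Sigma')}$ is a $\lambda$-frame on $\Sigma'$. By \eqref{natural1} at $\tau$, it is within $\frac14+\varepsilon$ of $\theta^\lambda_{\Sigma'}$. They are therefore equal, which is \eqref{natural1}.

If $D(\Sigma+x)$ is also in $M_j$, then
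\[
\beta_\lambda:=(\theta^\lambda_{\Sigma+x}\circ\alpha_x)^{-1}\circ\alpha^\lambda_x\circ\theta^\lambda_\Sigma
\]
preserves the algebra of every subslice, and $\norm{\beta_\lambda-\beta_{\lambda'}}\leq\frac12+\norm{\alpha^\lambda_x-\alpha^{\lambda'}_x}$. By Lemma~\ref{Discrete}, $\beta_\lambda$ is locally constant in $\lambda$. Since $\beta_\tau=\id$, this gives \eqref{natural2}.

Call a slice \emph{small} if some translate of its diamond lies in $M_j$. We can now use \eqref{natural2} to define $\theta^\lambda$ consistently on all small slices, and both identities hold for these. The automorphisms are still inner, because $\alpha^\lambda_x\circ\alpha_{-x}$ is inner by Lemma~\ref{Paths}.

Finally, give an arbitrary $\Sigma$ a partition $\Pc=\{\Sigma_1,\dots,\Sigma_k\}$ into small slices. Write $\theta^\lambda_{\Sigma_i}=\Ad w_i$ with $w_i\in\A(\Sigma_i)$, and define
\[
\theta^\lambda_\Sigma:=\iota^\lambda_\Pc\circ\Ad(w_1\cdots w_k)\ .
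\]
This is inner and satisfies \eqref{natural1} for subslices of the $\Sigma_i$. By Axiom~\ref{strong}, it then does so for every small $\Sigma'\subset\Sigma$. This property determines $\theta^\lambda_\Sigma$, so it is independent of $\Pc$. Both identities now hold in general, because they hold on the algebras of small subslices.
\end{proof}

Let $\B_\lambda$ be the algebraic direct limit of $\A_\lambda$ over inclusions, and $\B_\lambda(O)$ the image of $\A(O)$ in it. The translations $\alpha^\lambda_x$ act on $\B_\lambda$. Regard $\theta^\lambda_\Sigma$ as an isomorphism
\[
\Theta_\Sigma:\A(\Sigma)\to\B_\lambda(D(\Sigma))\ .
\]
Then \eqref{natural1} says that $\Theta_\Sigma$ extends $\Theta_{\Sigma'}$. So the deformed and undeformed theories have the same Cauchy data, and they can differ only in how these evolve.

\subsection{Boxes}
\label{Boxes}
Fix linear coordinates $y_1,\dots,y_n$, each of which is the time coordinate of some inertial frame. All of them increase strictly along future-directed causal curves.

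\begin{definition}
A \emph{box} is a set $Q=\{a_i\leq y_i\leq b_i\text{ for all }i\}$ with $a_i<b_i$. Its past boundary $\partial^-Q$ is the union of the faces $y_i=a_i$, and its future boundary $\partial^+Q$ is the union of the faces $y_i=b_i$.
\end{definition}
These are slices. An inextendible causal curve meets $(\partial^\pm Q)^\circ$ precisely if it meets $\Int Q$. So the two slices have the same diamond $D(Q)\supset\Int Q$, and the same algebra $\A(Q)$.

\begin{definition}
The \emph{S-matrix} $S_\lambda(Q)\in\A(Q)$ is the unitary, unique up to a phase, such that $\Theta_{\partial^-Q}=\Theta_{\partial^+Q}\circ\Ad S_\lambda(Q)$.
\end{definition}

\begin{lem}
\label{Factorization}
Up to phases, $S_\lambda(Q+x)=\alpha_x(S_\lambda(Q))$, and
\[
S_\lambda(Q)=S_\lambda(Q_+)\,S_\lambda(Q_-)
\]
if a hyperplane $y_i=c$ cuts $Q$ into a later box $Q_+$ and an earlier box $Q_-$.
\end{lem}
\begin{proof}
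Covariance is \eqref{natural2}. Let $Z_+$ be the union of the faces $y_j=a_j$ of $Q_+$ with $j\neq i$. Let $Z_-$ be the union of the faces $y_j=b_j$ of $Q_-$ with $j\neq i$. Then
\begin{gather*}
\partial^-Q=\partial^-Q_-\cup Z_+\ ,\qquad \partial^+Q=Z_-\cup\partial^+Q_+\ ,\\
\Sigma:=\partial^+Q_-\cup Z_+=Z_-\cup\partial^-Q_+\ .
\end{gather*}
No point of $\Sigma$ exceeds another in all coordinates, so $\Sigma$ is a slice. Each of these unions is a partition. Since $S_\lambda(Q_-)$ commutes with $\A(Z_+)$, the identity $\Theta_{\partial^-Q}=\Theta_\Sigma\circ\Ad S_\lambda(Q_-)$ holds on $\A(Q_-)$ and on $\A(Z_+)$, and hence on $\A(Q)$. In the same way, $\Theta_\Sigma=\Theta_{\partial^+Q}\circ\Ad S_\lambda(Q_+)$.
\end{proof}

\begin{thm}
\label{Invariant}
If members of two deformations of $\A$ have the same S-matrices up to phases, then they are naturally isomorphic. In particular, if every $S_\lambda(Q)$ is a scalar, then $\A_\lambda\cong\A$.
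\end{thm}
\begin{proof}
Denote their data by $\B,\Theta$ and $\B',\Theta'$. The isomorphism
\[
\kappa_Q:=\Theta'_{\partial^\pm Q}\circ\Theta_{\partial^\pm Q}^{-1}:\B(D(Q))\to\B'(D(Q))
\]
is the same for both signs. If $Q$ is cut in two, then $\partial^\pm Q_\pm\subset\partial^\pm Q$, so $\kappa_Q$ extends both $\kappa_{Q_\pm}$. Any box in $Q$ is reached by repeated cuts, so the $\kappa_Q$ combine to an isomorphism $\kappa:\B\to\B'$. It intertwines translations by \eqref{natural2}. A region $O$ is the union of the $D(Q)$ that it contains, so additivity gives $\kappa(\B(O))=\B'(O)$.
\end{proof}

\subsection{The action}
A fixed region holds many independent copies of a small box. This forces the S-matrix of each copy to be very close to a scalar.
\begin{lem}
\label{Extensive}
If $\ell:=\diam Q$ is small enough, then $\norm{\Ad S_\lambda(Q)-\id}\leq C\ell^s$ on $\A(Q)$, where $C$ is independent of $Q$ and $\lambda$.
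\end{lem}
\begin{proof}
Let $\tau=\lambda_{j-1}\leq\lambda\leq\lambda_j$. There are $k\geq\ell^{-s}/C$ mutually spacelike translates $Q_1,\dots,Q_k$ of $Q$ whose diamonds lie in $M_j$. The two slices $\Sigma^\pm:=\bigcup_i\partial^\pm Q_i$ have the same diamond, $\bigcup_i D(Q_i)$. By \eqref{natural1}, the automorphism $\sigma_\lambda:=(\theta^\lambda_{\Sigma^+})^{-1}\circ\theta^\lambda_{\Sigma^-}$ restricts to $\Ad S_\lambda(Q_i)$ on $\A(Q_i)$. By \eqref{slow}, $\norm{\sigma_\lambda\sigma_\tau^{-1}-\id}\leq\frac14$. Lemma~\ref{Sum} now gives
\[
\sum_{i=1}^k\norm{\Ad S_\lambda(Q_i)-\Ad S_\tau(Q_i)}\leq\tfrac12\ .
\]
The terms are equal by covariance, so each is at most $C\ell^s$. Add these estimates over the at most $m$ intervals between $0$ and $\lambda$.
\end{proof}

\begin{definition}
A \emph{bounded action} is a family of self-adjoint $V(Q)\in\A(Q)$ such that $\omega(V(Q))=0$, $V(Q+x)=\alpha_x(V(Q))$, $V(Q)=V(Q_+)+V(Q_-)$ for every cut, and $\norm{V(Q)}\leq C(\diam Q)^s$ for $\diam Q\leq1$.
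\end{definition}
Let $Q^{(k)}$ be the subdivision of $Q$ into $2^{kn}$ congruent boxes obtained by halving all sides $k$ times.

\begin{thm}
\label{Action}
If $n\geq3$, then there is a bounded action $V_\lambda$ such that
\[
\Ad S_\lambda(Q)=\lim_{k\to\infty}\Ad\prod_{Q'\in Q^{(k)}}e^{iV_\lambda(Q')}
\]
in norm. The product is in lexicographic order, with later boxes on the left.
\end{thm}
\begin{proof}
For a small box of diameter $\ell$, choose the phase so that $S_\lambda(Q)=e^{iL(Q)}$, where $\norm{L(Q)}\leq C\ell^s$ and $\omega(L(Q))=0$. This determines $L(Q)$, so it is covariant.

Suppose that $Q$ is cut into a bounded number of boxes $Q'$. Lemma~\ref{Factorization} gives $1+iL(Q)=z\,(1+i\sum L(Q'))+O(\ell^{2s})$ for some phase $z$. Applying $\omega$ shows that $z=1+O(\ell^{2s})$, so
\begin{equation}
\label{almost}
L(Q)=\textstyle\sum L(Q')+O(\ell^{2s})\ .
\end{equation}
Since $n\geq3$, we have $2s>n$. By \eqref{almost}, successive terms of
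\[
V_\lambda(Q):=\lim_{k\to\infty}\sum_{Q'\in Q^{(k)}}L(Q')
\]
differ by $O(2^{k(n-2s)}\ell^{2s})$. So the limit exists in norm for every box, and $V_\lambda(Q)=L(Q)+O(\ell^{2s})$ for small boxes.

For a given cut, $Q^{(k)}$ and $Q_+^{(k)}\cup Q_-^{(k)}$ have a common refinement that divides each cell into a number of pieces bounded independently of $k$. By \eqref{almost}, the corresponding sums differ by $O(2^{k(n-2s)})$. So $V_\lambda$ is additive, and it is a bounded action. Finally, $S_\lambda(Q)$ is a phase times the ordered product of the $e^{iL(Q')}$. Replacing $L$ by $V_\lambda$ changes that product by $O(2^{k(n-2s)})$.
\end{proof}
This completes parts (1) and (2) of Theorem~\ref{Main}.

\section{Rigidity}
\label{Rigidity}
\subsection{Bounded fields}
A bounded action behaves like the integral of a field of dimension at most $1$. For $n>4$, this is below what locality and positivity of energy allow. For $n=4$, it is exactly the dimension of a free field, and the contradiction comes from boundedness.

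\begin{lem}
\label{Fields}
Let $n\geq4$. Let $\Phi$ be a hermitian, translation covariant, linear map from $C_c^\infty(\R^n)$ to bounded operators, which commute for spacelike separated supports. If
\begin{equation}
\label{bound}
\norm{\Phi(f)}\leq C\left(\ell^{-1}\norm f_{L^1}+\ell\,\norm{\nabla^2f}_{L^1}\right)\qquad\text{for all $0<\ell\leq1$,}
\end{equation}
then every $\Phi(f)\Omega$ is a multiple of $\Omega$.
\end{lem}
The case $n=4$ uses a scaling limit in the spirit of \cite{bv}. The counting of multiple commutators in the last step follows an idea of Powers and Baumann \cite{pow,bau}.

\begin{proof}
\emph{Step 1: The two-point function.}
There is a tempered measure $\mu$ on the closed forward cone with $\norm{\Phi(f)\Omega}^2=\int\lvert\hat f\rvert^2d\mu$. Apply \eqref{bound} to $f(\,\cdot\,/\ell)$, where $\lvert\hat f\rvert\geq1$ on the part $p_0\leq1$ of the cone. This gives $\mu\{p_0\leq\ell^{-1}\}\leq C\ell^{-2}$.

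Let $\nu$ be the sum of $p_0\mu$ and its reflection under $\bp\mapsto-\bp$. We need to show that $\nu=0$. The distribution
\[
F(t,\bx):=\int\cos(tp_0)\,e^{i\bp\cdot\bx}\,d\nu
\]
is a multiple of the time derivative of the commutator function, symmetrized in $\bx$. So it vanishes for $\lvert\bx\rvert>\lvert t\rvert$.

Choose an even $g\in C_c^\infty(-1,1)$ with $0\leq\hat g\leq1=\hat g(0)$. The projection of $\hat g(\ell p_0)\nu$ to $\bp$-space has mass at most $C\ell^{-3}$. Its Fourier transform is $F$ averaged over $\lvert t\rvert\leq\ell$, so it is supported in $\lvert\bx\rvert\leq\ell$, and it is bounded by the mass. This projection therefore has a density bounded by $C\ell^{s-3}$. If $s>3$, then letting $\ell\to0$ gives $\nu=0$. From now on, let $s=3$.

\emph{Step 2: A sum rule.}
The same limit shows that the projection of $\nu$ has a bounded density. Let $K_t(\bp)$ be the density of the projection of $\cos(tp_0)\nu$. It is real and even, $\lvert K_t\rvert\leq K_0$, and its Fourier transform is supported in $\lvert\bx\rvert\leq\lvert t\rvert$. In particular, $K_0$ is a bounded polynomial, and thus a constant $c$. Suppose that $c>0$.

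By Bernstein's inequality, the first and second directional derivatives of $K_t$ are bounded by $c\lvert t\rvert$ and $ct^2$. Since $K_t\to c$ weakly as $t\to0$, the first bound gives $K_t(0)\to c$. Since $K_t$ is even, the second gives
\begin{equation}
\label{bernstein}
c-K_t(\bp)\leq c-K_t(0)+\tfrac12ct^2\lvert\bp\rvert^2\ .
\end{equation}

\emph{Step 3: The scaling limit.}
For $0<r\leq1$, the fields $\Phi_r(f):=r^{-3}\Phi(f(\,\cdot\,/r))$ satisfy \eqref{bound} with the same constant. Take the limit of their vacuum expectation values along an ultrafilter with $r\to0$. The GNS construction gives a local hermitian field $\Psi$ satisfying \eqref{bound}, with a cyclic invariant vector $\Omega_0$. By \eqref{bound}, the expectation values are bounded and equicontinuous under translations of their arguments, so continuity of the translations and the spectrum condition pass to the limit.

The measures $\nu_r$ of the $\Phi_r$ are uniformly tempered and converge vaguely to the measure $\nu_0$ of $\Psi$. The projection of $\cos(tp_0)\nu_r$ has density $K_{rt}(\bp/r)$. For $0\leq\chi\in C_c(\R^3)$, we therefore have $\int\chi\,d\nu_r=c\int\chi\,d\bp$, and \eqref{bernstein} gives
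\begin{equation}
\label{cosine}
\int\chi(\bp)(1-\cos tp_0)\,d\nu_r\leq o(1)+\tfrac12ct^2\int\chi\,\lvert\bp\rvert^2d\bp
\end{equation}
as $r\to0$, uniformly for bounded $t$. Averaging over $0\leq t\leq T$ shows that $\chi\nu_r$ has mass at most $o(1)+CT^2$ in $\{p_0\geq2/T\}$. So no mass escapes to infinity, and the projection of $\nu_0$ is also $c\,d\bp$.

Pass to the limit in \eqref{cosine}, divide by $t^2/2$, and let $t\to0$. Fatou's lemma gives
\[
\int\chi\,p_0^2\,d\nu_0\leq\int\chi\,\lvert\bp\rvert^2\,d\nu_0\ .
\]
Since $p_0\geq\lvert\bp\rvert$ on its support, $\nu_0$ is concentrated on the light cone. Hence $\Psi(\Box f)\Omega_0=0$. By locality and the Reeh--Schlieder theorem \cite{sw}, which does not need uniqueness of the vacuum, $\Psi(\Box f)=0$.

\emph{Step 4: Multiple commutators.}
Given $f$, let $u$ be the difference of the retarded and advanced solutions of $\Box u=f$. Let $\eta(t)$ be smooth, $0$ for $t\leq-1$, and $1$ for $t\geq1$. Then $f_\delta:=\Box(\eta(t/\delta)u)$ differs from $f$ by $\Box$ of a test function, so $\Psi(f)=\Psi(f_\delta)$. For $\delta\leq1$, this $f_\delta$ is supported in the part $\lvert t\rvert\leq\delta$ of a fixed compact set, and its derivatives of order $k$ are $O(\delta^{-2-k})$.

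Use a spatial partition of unity on a grid of spacing $\delta$ to split $f_\delta$ into $O(\delta^{-3})$ pieces. By \eqref{bound} with $\ell=\delta$, each piece gives an operator of norm $O(\delta)$. Expand
\[
[\Psi(f_1),[\Psi(f_2),[\Psi(f_3),\Psi(f_4)]]]
\]
in this way. A term vanishes unless its four pieces are within $O(\delta)$ of each other. So the norm is $O(\delta^{-3}\delta^4)$, and this commutator is $0$.

For real $f_1$ and $f_2$, it follows that $t\mapsto\Ad e^{it\Psi(f_1)}(\Psi(f_2))$ is a polynomial. It is bounded, and therefore constant. So $\Psi$ is commutative, and its distribution $F$ vanishes. This means that $\nu_0=0$, contradicting $c>0$.
\end{proof}

\subsection{Finite deformations}
\begin{lem}
\label{Vanishing}
If $n\geq4$, then every bounded action is $0$.
\end{lem}
\begin{proof}
It is enough to consider a box $Q_0$ centered at the origin with $\diam Q_0\leq1$. Let $Q_k:=2^{-k}Q_0$ and
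\[
\Phi_k(f):=\frac1{\lvert Q_k\rvert}\int f(x)\,\alpha_x(V(Q_k))\,dx\ ,
\]
so that $\norm{\Phi_k(f)}\leq C2^k\norm f_{L^1}$. Let $m_k$ be the uniform probability measure on the centers of the boxes in $Q_k^{(1)}$. Additivity gives $\Phi_k(f)=\Phi_{k+1}(m_k*f)$. Since $m_k$ is symmetric, $\norm{m_k*f-f}_{L^1}\leq C4^{-k}\norm{\nabla^2f}_{L^1}$. Hence
\[
\norm{\Phi_{k+1}(f)-\Phi_k(f)}\leq C2^{-k}\norm{\nabla^2f}_{L^1}\ .
\]
So $\Phi:=\lim\Phi_k$ exists and satisfies \eqref{bound}. Moreover, $\Phi(f)\in\A(O)$ for any region containing the support of $f$, and $\omega(\Phi(f))=0$. Lemma~\ref{Fields} gives $\Phi(f)\Omega=0$, and thus $\Phi=0$.

Let $\chi_k$ be the normalized indicator function of $Q_k$. Since $m_0*\dots*m_{k-1}*\chi_k=\chi_0$, the function $m_0*\dots*m_{k-1}*f$ is within $O(4^{-k})$ of $\chi_0*f$ in $L^1$. Applying $\Phi_k$ and letting $k\to\infty$ gives $\Phi_0(f)=\Phi(\chi_0*f)=0$. This holds for all $f$, so $V(Q_0)=0$.
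\end{proof}

Together with Theorems~\ref{Action} and \ref{Invariant}, this gives:
\begin{thm}
\label{Rigid}
If $n\geq4$, then every deformation of a net is trivial.
\end{thm}

\subsection{Cocycles}
A cocycle is not assumed to come from a deformation, so it needs its own argument. This is the linear version of the one above.
\begin{thm}
\label{Exact}
If $n\geq4$, then every monoidal cocycle $\Xi\in C^{1,1}(\A,\A)$ is exact.
\end{thm}
\begin{proof}
Taking real and imaginary parts, we may assume that $\Xi$ preserves adjoints. Each $\Xi[\phi]$ is bounded and normal \cite{rin}, and derivations of a von~Neumann algebra into itself are inner \cite{sak}. Define $\Xi_{\Sigma'\Sigma}$, $\Xi_\Pc$, and $\Xi_x$ by analogy with $\iota^\lambda_{\Sigma'\Sigma}$, $\iota^\lambda_\Pc$, and $\alpha^\lambda_x$.

There is a double cone $M$ such that $\Xi$ is uniformly bounded on inclusions within $M$. Otherwise, a disjoint union as in Lemma~\ref{Uniform} would give an unbounded $\Xi[\phi]$.

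We look for a $*$-derivation $\vartheta_\Sigma$ of $\A(\Sigma)$ such that $\vartheta_\Sigma-\Xi_{\Sigma'\Sigma}$ maps $\A(\Sigma')$ into itself for every subslice. There is at most one, by Lemma~\ref{Discrete} applied to the group generated by a difference of two. For $D(\Sigma)\subset M$, the linearization of \eqref{restriction} shows that any pointwise weak cluster point of the bounded net $\Xi_\Pc$ has this property. In particular, $\norm{\vartheta_\Sigma}\leq C$ for these slices. The second formula in \eqref{linear} below then gives a solution on their translates. For a partition $\Pc$ of an arbitrary slice into such translates, with $\vartheta_{\Sigma_j}=i\ad h_j$, a solution is $\Xi_\Pc+i\sum\ad h_j$, by Axiom~\ref{strong}. Uniqueness now implies
\begin{equation}
\label{linear}
\vartheta_\Sigma|_{\A(\Sigma')}=\Xi_{\Sigma'\Sigma}+\vartheta_{\Sigma'}\ ,\qquad
\vartheta_{\Sigma+x}\circ\alpha_x=\Xi_x+\alpha_x\circ\vartheta_\Sigma\ .
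\end{equation}

Define $V(Q)\in\A(Q)$ by $\vartheta_{\partial^-Q}-\vartheta_{\partial^+Q}=i\ad V(Q)$ and $\omega(V(Q))=0$. It is covariant. Inside a large region $O$, the derivations $\vartheta_\Sigma+\Xi[D(\Sigma)\subset O]$ extend one another, so the partitions in Lemma~\ref{Factorization} show that $V$ is additive. Take $\Sigma^\pm$ in $M$ as in Lemma~\ref{Extensive}, apply Lemma~\ref{Sum} to $\exp t(\vartheta_{\Sigma^-}-\vartheta_{\Sigma^+})$, and let $t\to0$. This gives $\norm{V(Q)}\leq C(\diam Q)^s$. By Lemma~\ref{Vanishing}, $V=0$.

So we may write $\vartheta_Q:=\vartheta_{\partial^\pm Q}$. Repeated cuts give $\vartheta_Q=\Xi[D(Q')\subset D(Q)]+\vartheta_{Q'}$ on $\A(Q')$, for any $Q'\subset Q$. Therefore
\[
\Lambda_O:=\Xi[O\subset D(Q)]-\vartheta_Q|_{\A(O)}
\]
is independent of the box $Q\supset O$. It maps $\A(Q')$ into $\A(O)$ whenever $D(Q')\subset O$, so by additivity it is a derivation of $\A(O)$. The cocycle identity and \eqref{linear} give $\Xi[\phi]=\A[\phi]\circ\Lambda_O-\Lambda_{O'}\circ\A[\phi]$ for inclusions and for translations, and hence for all $\phi$.
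\end{proof}
This completes part (3) of Theorem~\ref{Main}.

\section{Interaction}
\label{Interaction}
We now go from an interaction to a deformation. In this section, $R$ denotes any bounded, causally convex set. Its interior is a region or is empty, and $\A(\emptyset)$ means the scalars.

\begin{definition}
A \emph{bounded interaction of dimension $\Delta<n/2$} is a translation covariant family of self-adjoint $V(R)\in\A(\Int R)$, additive under finite disjoint unions, such that $\norm{V(R)}\leq C(\diam R)^q$ for $\diam R\leq1$, where $q:=n-\Delta$.
\end{definition}

\subsection{The time-ordered exponential}
The following is a multidimensional, causal version of the noncommutative sewing lemma \cite{fpm}.

\begin{lem}
\label{Sewing}
For real $\lambda$, there is a unique family of unitaries $S_\lambda(R)\in\A(\Int R)$ such that
\begin{equation}
\label{first order}
S_\lambda(R)=1+i\lambda V(R)+O\bigl((\diam R)^{2q}\bigr)
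\end{equation}
and
\begin{equation}
\label{causal}
S_\lambda(R)=S_\lambda(R_+)\,S_\lambda(R_-)\quad\text{if $R=R_+\cup R_-$ and $R_+\cap J^-(R_-)=\emptyset$.}
\end{equation}
Each $S_\lambda(R)$ extends to an entire function of $\lambda$ in norm. If $\A$ and $V$ are covariant under an orthochronous Poincar\'e transformation, then so is $S_\lambda$.
\end{lem}
\begin{proof}
Let $S^k(R)$ be the product of the $e^{i\lambda V(R\cap Q)}$ over the half-open boxes $Q$ of the grid $y\in2^{-k}\Z^n$. Put $Q$ to the left of $Q'$ whenever each of its grid coordinates is at least that of $Q'$. Incomparable boxes are spacelike separated, so all such orderings give the same product. Choose the ordering at level $k+1$ by replacing each box of level $k$ with its $2^n$ parts. Then $S^{k+1}(R)$ is obtained by changing each factor of $S^k(R)$ by $O(2^{-2kq})$. This is uniform for $\lambda$ in any fixed complex disc.

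Suppose that $\diam R\leq r=2^{-k_0}$. For $k\geq k_0$, the norms of these changes add up to
\[
e_k=O\bigl((2^kr)^n2^{-2kq}\bigr)\ .
\]
Since $2q>n$, we have $\sum_{k\geq k_0}e_k=O(r^{2q})$. Let $b_k\geq1$ be the largest norm of a product of consecutive factors of $S^k(R)$. Expanding in the changes gives
\[
\norm{S^{k+1}(R)-S^k(R)}\leq b_k(e^{b_ke_k}-1)\ ,\qquad b_{k+1}\leq b_k\exp(b_ke_k+C2^{-kq})\ ,
\]
where the last term allows for incomplete groups of factors at the two ends. If $r$ is small enough, then $b_{k_0}\leq2$, and $b_k\leq4$ by induction. So $S^k(R)$ converges uniformly on the disc. The limit satisfies \eqref{first order}, because $S^{k_0}(R)$ has a bounded number of factors. For general $R$, the product $S^k(R)$ splits into a fixed finite number of products for small sets. Thus $S_\lambda(R):=\lim S^k(R)$ exists and is entire.

Now let $\lambda$ be real. To prove \eqref{causal}, replace each factor of $S^k(R)$ with $e^{i\lambda V(R_+\cap Q)}e^{i\lambda V(R_-\cap Q)}$. The total change is $O(2^{k(n-2q)})$. If $Q$ is to the left of $Q'$, then $R_-\cap Q$ and $R_+\cap Q'$ are spacelike separated. So the new product can be reordered to $S^k(R_+)S^k(R_-)$.

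Any unitary family satisfying \eqref{causal} factors over the grid, and \eqref{first order} then puts it within $O(2^{k(n-2q)})$ of $S^k(R)$. This proves uniqueness, which implies covariance.
\end{proof}

\subsection{The deformed functor}
For $O\subset O'$, the set $P(O,O'):=(O'\cap J^-(O))\smallsetminus O$ is causally convex.

\begin{thm}
\label{Integration}
A bounded interaction defines a deformation, with $\alpha^\lambda_x=\alpha_x$ and
\[
\A_\lambda[O\subset O'](a)=S_\lambda(P(O,O'))^{-1}\,a\,S_\lambda(P(O,O'))\ .
\]
\end{thm}
\begin{proof}
Continuity and compatibility with translations follow from Lemma~\ref{Sewing}. For a component inclusion, $P(O,O')$ is empty.

For functoriality, let $O\subset O'\subset O''$. Split $P(O',O'')$ into its part $P_1$ in $J^-(O)$ and the rest, $P_2$. By \eqref{causal},
\begin{align*}
S_\lambda(P(O',O''))&=S_\lambda(P_2)\,S_\lambda(P_1)\ ,\\
S_\lambda(P(O,O''))&=S_\lambda(P(O,O'))\,S_\lambda(P_1)\ .
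\end{align*}
No point of $P_2$ is in the past of $O$, and none is in the future of $O'$, by causal convexity. So $S_\lambda(P_2)$ commutes with $\A(O'\cap J^-(O))$, which contains the image of $\A_\lambda[O\subset O']$. This gives the composition law.

For additivity, take a cover of $O$ by regions and an acausal Cauchy surface $\Gamma$ of $O$. Consider the domains of dependence $O'$ of open subsets of $\Gamma$, small enough that $O'$ lies in a member of the cover. Their union is a region containing $\Gamma$, so the $\A(O')$ generate $\A(O)$. For $P:=O\cap J^-(\Gamma)$,
\[
S_\lambda(P)=S_\lambda(P\smallsetminus J^-(O'))\;S_\lambda(P\cap O')\;S_\lambda(P(O',O))\ .
\]
The first set is spacelike to $O'$ and the second lies in $O'$. So the image of $\A_\lambda[O'\subset O]$ is $S_\lambda(P)^{-1}\A(O')S_\lambda(P)$. The unitary $S_\lambda(P)\in\A(O)$ is the same for all $O'$, so these images generate $\A(O)$.
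\end{proof}

\begin{remark}
The derivative at $\lambda=0$ is $a\mapsto-i[V(P(O,O')),a]$. Up to sign, this is the characteristic cocycle of \cite{haw}, with the past boundary of each region taking the place of a smoothed Cauchy surface.
\end{remark}

\subsection{The sine-Gordon model}
Let $n=2$ and fix $0<a<1$. Use null coordinates $u_1=t-x$ and $u_2=t+x$, and the angles $\xi_j=2\arctan u_j$. A double cone is a product $I_1\times I_2$ of intervals.

\subsubsection{The free net}
Let $\F$ be the Fock space of modes $J_m$, $m\neq0$, with $[J_m,J_k]=m\delta_{m+k,0}$ and $J_m^*=J_{-m}$. On $\ell^2(\Z)$, let $N$ be the charge operator and $T$ the shift that raises it by $1$. For real $\rho_1,\rho_2\in C_c^\infty(-\pi,\pi)$ with the same integral $k\in\Z$, define a unitary on $\ell^2(\Z)\otimes\F\otimes\F$ by
\[
W(\rho_1,\rho_2):=T^ke^{ia^2(N+k/2)\int\xi(\rho_1+\rho_2)d\xi}\otimes w(\rho_1)\otimes w(\rho_2)\ .
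\]
Here $w(\rho):=\exp(a\sum_{m\neq0}\hat\rho_mJ_{-m}/m)$ and $\hat\rho_m:=\int e^{im\xi}\rho\,d\xi$. Two of these commute up to the phase
\begin{equation}
\label{weyl}
\exp\Bigl(i\pi a^2\sum_{j}\iint\operatorname{sgn}(\xi-\xi')\,\rho_j(\xi)\,\rho'_j(\xi')\,d\xi\,d\xi'\Bigr)\ .
\end{equation}
Let $\A(I_1\times I_2)$ be generated by those with $\rho_j$ supported over $I_j$, and let $\A(O)$ be generated by the double cones in $O$.

This is the massless free boson with the exponentials $e^{\pm i\beta\varphi}$, where $\beta^2=4\pi a^2$. It is a local conformal net with a unique vacuum and positive energy; see \cite{bmt} and \cite[Sec.~6]{agt}. The operators with $k=0$ generate the two chiral current algebras $\Cf_j(I_j)$. These are factors, and they extend to strongly additive nets on the circle \cite{bsm}. That is, removing a point from an interval does not change the algebra generated. On the whole circle, the $j$'th current generates the functions of $N$ and all operators on the $j$'th copy of $\F$.

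The algebra of a connected region is generated by the currents on its two projections, together with any one $W$ of charge $1$ localized in it. This gives additivity, the time slice property, and the second half of Axiom~\ref{strong}. The algebras of a slice and of its causal complement together generate all currents and an operator of charge $1$. They are therefore jointly irreducible, and $\A(\Sigma)$ is a factor. So $\A$ is a net in the present sense.

\subsubsection{The interaction}
For a sequence $c=(c_m)_{m\geq1}$ with $\lvert c_m\rvert\leq1$, define a form on the polynomial vectors in $\F$ by
\[
Y_c(\xi):=\exp\Bigl(\sum_{m\geq1}\frac{c_m}{m}e^{im\xi}J_{-m}\Bigr)\exp\Bigl(-\sum_{m\geq1}\frac{\bar c_m}{m}e^{-im\xi}J_m\Bigr)\ .
\]
With $a$ denoting the constant sequence, the vertex operator
\[
E(u_1,u_2):=\Bigl(\frac{d\xi_1}{du_1}\frac{d\xi_2}{du_2}\Bigr)^{a^2/2}\,Te^{ia^2(N+1/2)(\xi_1+\xi_2)}\otimes Y_a(\xi_1)\otimes Y_a(\xi_2)
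\]
is a scalar primary field of dimension $\Delta=a^2$ \cite{agt,reh}. Let $E(R)$ be its integral over $R$, initially as a form.

\begin{lem}
$V(R):=E(R)+E(R)^*$ is a Poincar\'e covariant bounded interaction of dimension $\Delta$.
\end{lem}
\begin{proof}
The first step is Rehren's compression argument \cite{reh}, which he relates to work of Wassermann and Loke. By the boson--fermion correspondence, the Fourier modes of $Y_1$ are restrictions of fermionic creation operators. Hence
\begin{equation}
\label{L2}
\Bigl\lVert\int f(\xi)\,Y_c(\xi)\,d\xi\Bigr\rVert\leq\sqrt{2\pi}\,\norm f_{L^2}
\end{equation}
for $c=1$. For general $c$, put $c'_m:=(1-\lvert c_m\rvert^2)^{1/2}$. A unitary rotation of each pair of modes identifies $Y_c\otimes Y_{c'}$ with $Y_1\otimes1$. Taking the vacuum expectation value in the second factor proves \eqref{L2} for $c$.

If $R$ is a double cone, then on each charge sector $E(R)$ is a tensor product of two such integrals. So it is bounded. Replace $a$ in $Y_a$ with $a\hat\rho$, where $\rho\geq0$ is an even mollifier. This turns $E(R)$ into an integral of operators $W$ localized near $R$. As $\rho$ shrinks, these integrals converge weakly to $E(R)$, because \eqref{L2} is uniform. So $E(R)\in\A(O)$ whenever $O\supset\overline R$. Covariance under translations, boosts, and dilations gives
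\[
\norm{E(R)}=C\,\lvert R\rvert^{1-\Delta/2}\ ,
\]
where $\lvert R\rvert$ is the area. Approximating $R$ from within then shows that $E(R)\in\A(R)$.

Now let $R$ be causally convex, with diameter $r\leq1$. Its boundary lies in two achronal curves. Up to a null set, $R$ is the disjoint union of the maximal open dyadic null squares in its interior. Only squares of side $2^{-k}\leq Cr$ occur, and there are $O(r2^k)$ of each size, because their parents meet the boundary. Since $\Delta<1$,
\[
\norm{E(R)}\leq C\sum_{2^{-k}\leq Cr}r\,2^k\,2^{-k(2-\Delta)}\leq Cr^{2-\Delta}\ .
\]
This norm convergent expansion gives localization and covariance. Additivity holds for the forms, and it takes care of larger sets.
\end{proof}

Theorem~\ref{Integration} now gives a deformation, defined for all real $\lambda$. It is Poincar\'e covariant, and its maps are entire in $\lambda$. This is the sine-Gordon model.

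\begin{thm}
\label{Nontrivial}
For $\lambda\neq0$, this $\A_\lambda$ is not isomorphic to $\A$. That remains true if both are restricted to the inclusions among subregions of one double cone.
\end{thm}
\begin{proof}
Let $M=I_1\times I_2$. For $v\in I_2$, let $\N_\lambda(v)\subset\A(M)$ be the intersection, over small $\delta>0$, of the images of $\A_\lambda[I_1\times(v-\delta,v+\delta)\subset M]$.

Clearly, $\N_0(v)\supset\Cf_1(I_1)$. An element of $\N_0(v)$ commutes with the second current away from $v$. By strong additivity, it commutes with that current everywhere, and so with $N$. It therefore lies in the neutral part $\Cf_1(I_1)\mathbin{\bar\otimes}\Cf_2(I_2)$ of $\A(M)$ and commutes with the second factor. Thus $\N_0(v)=\Cf_1(I_1)$ for all $v$.

By \eqref{causal}, $\N_\lambda(v)=S_v^{-1}\Cf_1(I_1)S_v$, where $S_v:=S_\lambda(M\cap\{u_2<v\})$. Suppose that the functors are isomorphic on $M$. Then this is also independent of $v$. So $S_\lambda(R)$ normalizes $\Cf_1(I_1)$ for every strip $R=I_1\times[v,v+\delta)$ with $v,v+\delta\in I_2$.

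A boost takes this strip to a square of side $O(\sqrt\delta)$. So \eqref{first order} gives, for $b\in\Cf_1(I_1)$,
\[
S_\lambda(R)\,b\,S_\lambda(R)^{-1}=b+i\lambda[V(R),b]+O(\delta^{2-\Delta})\ .
\]
The distance from $[V(R),b]$ to $\Cf_1(I_1)$ is therefore $o(\delta)$. Cutting a fixed strip into thin ones shows that $[V(R),b]\in\Cf_1(I_1)$. This commutator is odd under $(-1)^N$, while $\Cf_1(I_1)$ is even, so it is $0$.

However, by \eqref{weyl}, conjugation by $b=W(f',0)$ multiplies $E$ by $e^{-2\pi ia^2f(\xi_1)}$, for any real test function $f$ supported over $I_1$. The matrix element $\langle T\Omega,E\,\Omega\rangle$ is a product of a function of $u_1$ and a function of $u_2$, both with positive real part. So for small $f\geq0$, $f\neq0$, this conjugation changes $\langle T\Omega,V(R)\Omega\rangle$. This is a contradiction.
\end{proof}
This completes the proof of Theorem~\ref{Main}.

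\begin{remark}
The bounds in Lemma~\ref{Sewing} are uniform for $R\subset M$, so $\norm{\A_\lambda[\phi]-\A[\phi]}=O(\lambda)$ uniformly over morphisms within $M$. We therefore have nets on $M$ that are uniformly arbitrarily close in the Kadison--Kastler metric, and yet not isomorphic.
\end{remark}

\section{Conclusions}
For nets of von~Neumann algebras, the deformation theory suggested by the Hochschild complex has a definite physical content. A deformation of the maps gives an interaction picture (Thm.~\ref{Picture}) and local S-matrices, which determine it (Thm.~\ref{Invariant}). Above 2 dimensions, it also gives an action (Thm.~\ref{Action}). These structures are usually the input to a construction, but here they are consequences of continuity and causality.

In 2 dimensions, this kind of deformation does lead from a free theory to an interacting one (Thm.~\ref{Nontrivial}). In 4 or more dimensions it leads nowhere, whether the starting point is free or not (Thms.~\ref{Rigid} and \ref{Exact}). This is not an argument against the existence of interacting theories. It shows that a monoidal deformation theory able to reach them must use unbounded cochains on dense subalgebras, and a topology weaker than the norm.

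I have not decided whether nontrivial deformations exist for $n=3$. By Theorem~\ref{Action} and the construction in Lemma~\ref{Vanishing}, one would give a nonzero bounded Bose field satisfying \eqref{bound}. Rehren \cite{reh} asked whether bounded Bose fields exist above 2 dimensions at all. It would also be interesting to know whether monoidality can be weakened to Einstein causality alone, and whether strong additivity can be dropped.

\end{document}
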